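\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness of convex supports]{On convex supports of analytic functionals and their uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
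An analytic functional of several variables may have more than one convex support. We characterize the compact convex sets $K\subset\C^n$ that are the only convex support of every functional they support. The criterion is stated in terms of analytic discs attached to $K$ along an arc. It answers a question that goes back to Kiselman and Martineau and was posed by Trutnev in 1978. We also obtain a criterion for polynomially convex supports. We then derive explicit classifications for polytopes, for convex subsets of $\R^n$, for convex subsets of $\C^2$ without interior points, and for strictly convex bodies with piecewise smooth boundary.
\end{abstract}
\maketitle

\section{Introduction}
A basic difference between analytic functionals and distributions is that the former need not have a smallest carrier. In one variable this is remedied by considering only convex carriers, since P\'olya's conjugate indicator diagram is the smallest of them. The remedy fails in several variables. For instance, the functional
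$$
\mu(f)=\frac{1}{2\pi}\int_0^{2\pi}f(re^{it},r^{-1}e^{-it})\,{\rm d}t, \qquad f\in\cO(\C^2),
$$
does not depend on $r>0$. It is thus carried by a family of flat discs that meet only at the origin, although it is not carried by the origin. One therefore works with the minimal convex carriers, called \emph{convex supports}; see Martineau \cite{M63}. We say that a compact convex set $K$ is a \emph{uniqueness set} if a functional that has $K$ as a convex support never has a second one.

Kiselman \cite{K66} discovered that convex bodies with $C^1$ boundary are uniqueness sets. Martineau \cite{M68} weakened smoothness to a condition on the complex supporting hyperplanes at the extreme points. Kiselman also studied polynomially convex supports, for which he proved uniqueness when the boundary is $C^2$ \cite{K66} and found a criterion in one variable \cite{K68}. The problem of describing all convex uniqueness sets was posed by Trutnev \cite{T} in the 1978 collection \emph{99 unsolved problems in linear and complex analysis}. Krivosheev later described a class of uniqueness sets \cite{Kr1} and solved the problem for $n$-circular sets \cite{Kr2}. As far as we know, no criterion for arbitrary compact convex sets has been available.

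Our first goal is to give such a criterion. Theorem \ref{main} states that $K$ fails to be a uniqueness set precisely when there are a closed half-space $\Pi\not\supset K$ and a uniformly bounded family of analytic discs with the following properties. Each disc has one boundary arc in $K$ and the complementary arc in $\Pi$, and every extreme point of $K$ outside $\Pi$ is a limit of points that lie on these discs but not in $K$. No assumption is made on the regularity, symmetry, or dimension of $K$. Corollary \ref{pc-criterion} treats polynomially convex supports in every dimension.

The proof has three ingredients. Martineau and Kiselman used the polynomial hull of the union of two carriers to produce a smaller carrier. We show that this procedure is optimal (see \cite{ZZ} for related work on intersections of supports). A category argument then yields a single functional for which no further reduction is possible. Finally, the hull of the union of two convex sets is filled by discs of the above kind. For this last step we combine Kiselman's minimum principle \cite{K78} with the duality method of Alexander and Wermer \cite{AW} and S{\l}odkowski \cite{Sl}. The same discs occur in the complex interpolation of convex and compact sets \cite{BCKR,CR}, and the minimum principle was used in a similar way for plurisubharmonic envelopes by Darvas and Rubinstein \cite{DR}.

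Our second goal is to eliminate the discs for some natural classes of sets. A polytope that does not lie in a complex line is a uniqueness set if and only if each vertex is exposed by a complex affine function that is real on the polytope (Theorem \ref{polytopes}). In particular, for $n\geq 2$, no polytope with interior points is a uniqueness set. A compact convex subset of $\R^n$ is a uniqueness set if and only if the extreme points through which no regular $C^2$ curve of the set passes are dense among all extreme points (Theorem \ref{real}). For strictly convex bodies with piecewise $C^2$ boundary and $n\geq2$, Kiselman's sufficient condition is also necessary (Theorem \ref{piecewise}). We have not compared these classifications with the class of sets in \cite{Kr1}, which may contain particular cases of them. For general convex bodies we do not claim a criterion free of discs.

The article is organized as follows. Section \ref{sect-prel} fixes the notation and states the known results that we use. In Section \ref{sect-two} we study the functionals carried by two given sets. The general criterion is proved in Section \ref{sect-main}, and Section \ref{sect-explicit} contains the explicit classifications.

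\section{Preliminaries}\label{sect-prel}
We collect here some facts about convex sets, polynomial hulls, and carriers. General references for the first two topics are \cite{Sch} and \cite{H,St}.

\subsection{Convex sets}
We write $\langle z,\zeta\rangle=\sum_j z_j\zeta_j$. An \emph{affine function} is a real-valued $\R$-affine function on $\C^n$. For a non-empty compact convex set $K\subset \C^n$ we set
$$
H_K(\zeta)=\max_{z\in K}\re\langle z,\zeta\rangle,\qquad R_K=\max_{z\in K}|z|.
$$
The real linear span of $K-K$ is denoted by $V_K$, and $V_K^c=V_K\cap iV_K$ is its largest complex subspace.

The set $\ext K$ of extreme points is a $G_\delta$ subset of $K$, hence a Baire space. A subset of $K$ has convex hull $K$ if and only if it contains $\ext K$. We say that an affine function $\ell_0$ \emph{exposes} $z_0\in K$ if $\ell_0(z_0)=0$ and $\ell_0<0$ on $K\setminus\{z_0\}$. The sets $K\cap\{\ell_0>-\varepsilon\}$, $\varepsilon>0$, then form a basis of neighborhoods of $z_0$ in $K$. By Straszewicz's theorem the exposed points are dense in $\ext K$.

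\subsection{Polynomial hulls}
The polynomial hull of a compact set $Y\subset\C^n$ is denoted by $\widehat Y$. Every plurisubharmonic function on $\C^n$ has the same maximum on $Y$ and on $\widehat Y$. Evaluation of entire functions at a point of $\widehat Y$ is represented by a measure on $Y$. The union of two disjoint compact convex sets is polynomially convex. We also need the following two theorems.

\begin{theorem}[Rossi \cite{R}]\label{rossi}
Let $Y$ be compact and let $U$ be a relatively open subset of $\widehat Y$, with relative boundary $\partial U$. Then $U$ is contained in the polynomial hull of $\partial U\cup(U\cap Y)$.
\end{theorem}

Throughout the article $\lambda=x+iy$ is a complex variable and $\Sigma=\{\lambda: 0<y<1\}$.

\begin{theorem}[Kiselman \cite{K78}]\label{minimum}
Let $u\geq 0$ be a plurisubharmonic function on $\Sigma\times\C^n$ that does not depend on $x$. Then $z\mapsto\inf_{\lambda\in\Sigma}u(\lambda,z)$ is plurisubharmonic on $\C^n$.
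\end{theorem}

\subsection{Carriers and supports}
An analytic functional $\mu\in\cO'(\C^n)$ is \emph{carried} by a compact set $K$ if for every bounded neighborhood $U$ of $K$ there is $C>0$ such that
$$
|\mu(f)|\leq C\sup_U|f|,\qquad f\in\cO(\C^n).
$$
We write $\cO'[K]$ for the space of these functionals, with $\cO'[\emptyset]=\{0\}$. The best constants $C$, as $U$ runs through a countable basis of neighborhoods of $K$, are norms that make $\cO'[K]$ a Fr\'echet space. Applying the estimate to powers of a polynomial, we see that
\begin{equation}\label{delta}
\delta_w\in\cO'[K]\quad\Longrightarrow\quad w\in\widehat K.
\end{equation}
If $K$ is polynomially convex, the Oka--Weil theorem shows that the polynomials are dense in the $(LB)$-space $\cO(K)$ of holomorphic germs on $K$, and identifies $\cO'[K]$ with the dual of this space. We recall the short proof of Martineau's intersection theorem.

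\begin{lemma}[\cite{M63}]\label{intersection}
If the compact sets $K_1$, $K_2$, and $K_1\cup K_2$ are polynomially convex, then $\cO'[K_1]\cap\cO'[K_2]=\cO'[K_1\cap K_2]$.
\end{lemma}
\begin{proof}
Since $K_1\cup K_2$ has a basis of Stein neighborhoods, the Mayer--Vietoris sequence
$$
0\to\cO(K_1\cup K_2)\to\cO(K_1)\oplus\cO(K_2)\to\cO(K_1\cap K_2)\to0
$$
is exact. Let $\mu$ be carried by both sets and let $\mu_j$ be its extension to $\cO(K_j)$. By density of the polynomials, $(f_1,f_2)\mapsto\mu_1(f_1)-\mu_2(f_2)$ vanishes on $\cO(K_1\cup K_2)$. By the open mapping theorem it induces a continuous functional on $\cO(K_1\cap K_2)$, and this functional extends $\mu$. The other inclusion is clear.
\end{proof}

From now on $\cA$ stands either for the class of compact convex sets or for the class of compact polynomially convex sets. An \emph{$\cA$-support} of $\mu$ is a minimal element among the carriers of $\mu$ in $\cA$. By Zorn's lemma, every carrier in $\cA$ contains an $\cA$-support. Consequently, an $\cA$-support $K$ of $\mu$ is the only one if and only if every carrier $L\in\cA$ of $\mu$ contains $K$. The sets $K$ whose uniqueness we discuss are always assumed to be non-empty.

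\section{Functionals with two prescribed carriers}\label{sect-two}
In this section we determine when a functional can have a given support $K$ and, at the same time, a given carrier $L$. For compact sets $K,L\subset\C^n$ we define
$$
S(K,L)=K\cap\Big(L\cup\overline{\widehat{K\cup L}\setminus K}\Big).
$$
Thus a point $z\in K$ lies outside $S(K,L)$ if and only if $z\notin L$ and $\widehat{K\cup L}$ coincides with $K$ in a neighborhood of $z$. The implication $(i)\Rightarrow(ii)$ below is essentially due to Kiselman \cite{K66}. It is the converse that leads to necessary conditions for uniqueness.

\begin{proposition}\label{pair}
Let $K'\subset K$ be compact polynomially convex sets and let $L$ be compact. The following are equivalent:
\begin{itemize}
\item[$(i)$] $S(K,L)\subset K'$.
\item[$(ii)$] $\cO'[K]\cap\cO'[L]\subset\cO'[K']$.
\end{itemize}
\end{proposition}
\begin{proof}
Set $X=\widehat{K\cup L}$ and $Y=L\cup\overline{X\setminus K}$, so that $X=K\cup Y$ and $S(K,L)=K\cap Y$.

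$(i)\Rightarrow(ii)$ We have $\widehat Y\subset X$. The set $U=\widehat Y\setminus Y$ is relatively open in $\widehat Y$ and contained in $K$. Its relative boundary therefore lies in $K\cap Y\subset K'$, and Theorem \ref{rossi} gives $U\subset K'$. Hence $K\cap\widehat Y\subset K'$. On the other hand, $K\cup\widehat Y=X$ is polynomially convex and $L\subset\widehat Y$. Now apply Lemma \ref{intersection} to $K$ and $\widehat Y$.

$(ii)\Rightarrow(i)$ We first prove that
\begin{equation}\label{Y-in-hull}
Y\subset\widehat{K'\cup L}.
\end{equation}
Let $w\in X\setminus K$. There are measures $\mu$ on $K$ and $\nu$ on $L$ such that $\delta_w=\mu+\nu$ as analytic functionals. Choose a polynomial $q$ with $q(w)=1>\sup_K|q|$. The functional
$$
\sigma=(1-q)\mu=-(1-q)\nu
$$
is carried by both $K$ and $L$, hence by $K'$. Since $\sum_k q^k$ converges uniformly on $K$,
$$
\mu(f)=\sum_{k=0}^\infty\sigma(q^kf),\qquad f\in\cO(\C^n).
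$$
We have $\sup_U|q|<1$ for every sufficiently small neighborhood $U$ of $K'$. The series thus shows that $\mu\in\cO'[K']$. So $\delta_w$ is carried by $K'\cup L$, and $w\in\widehat{K'\cup L}$ by \eqref{delta}. This gives \eqref{Y-in-hull}.

Now let $z\in K\cap Y$. By \eqref{Y-in-hull} we can write $\delta_z=\mu+\nu$, with new measures $\mu$ on $K'$ and $\nu$ on $L$. The functional $\nu=\delta_z-\mu$ is carried by both $K$ and $L$, hence by $K'$. Therefore $\delta_z\in\cO'[K']$, and $z\in K'$ by \eqref{delta}.
\end{proof}

For $K\in\cA$, let $\partial_{\cA}K$ be $\ext K$ in the convex case and the Shilov boundary of $K$ with respect to the polynomials in the polynomially convex case. In either case, a compact subset of $K$ contains $\partial_\cA K$ if and only if it lies in no proper subset of $K$ that belongs to $\cA$.

\begin{theorem}\label{prescribed}
Let $K\in\cA$ be non-empty and let $L$ be compact. The following are equivalent:
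\begin{itemize}
\item[$(i)$] Some functional carried by $L$ has $K$ as an $\cA$-support.
\item[$(ii)$] $\partial_\cA K\subset S(K,L)$.
\item[$(iii)$] The functionals having $K$ as an $\cA$-support are residual in the Fr\'echet space $\cO'[K]\cap\cO'[L]$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ By Proposition \ref{pair}, the functional is carried by every $K'\in\cA$ with $S(K,L)\subset K'\subset K$. Hence $K'=K$ for every such set.

$(ii)\Rightarrow(iii)$ There is a sequence of proper subsets $K_j\in\cA$ of $K$ such that every proper subset of $K$ in $\cA$ lies in some $K_j$. In the convex case, take the sets $K\cap\{\ell\leq0\}$, where $\ell$ is affine with rational coefficients and $\max_K\ell>0$. In the other case, take the sets $K\cap\{|p|\leq1\}$, where $p$ is a polynomial with coefficients in $\mathbb{Q}+i\mathbb{Q}$ and $\max_K|p|>1$. No $K_j$ contains $S(K,L)$. By Proposition \ref{pair}, the continuous inclusion
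$$
\cO'[K_j]\cap\cO'[L]\longrightarrow\cO'[K]\cap\cO'[L]
$$
is not surjective. Its range is therefore meager, by the open mapping theorem. A functional outside all these ranges has $K$ as an $\cA$-support.

$(iii)\Rightarrow(i)$ This is Baire's theorem.
\end{proof}

Letting $L$ run through the polynomially convex sets that do not contain $K$, we obtain our first criterion.

\begin{corollary}\label{pc-criterion}
For a non-empty compact polynomially convex set $K\subset\C^n$ the following are equivalent:
\begin{itemize}
\item[$(i)$] No functional having $K$ as a polynomially convex support has another one.
\item[$(ii)$] For every compact polynomially convex set $L\not\supset K$ there is a point of the Shilov boundary of $K$, outside $L$, near which $\widehat{K\cup L}$ coincides with $K$.
\end{itemize}
\end{corollary}

\section{Characterization of uniqueness sets}\label{sect-main}
We now turn to convex supports. Polynomial hulls need not contain analytic discs in general, but we show that the hulls relevant here are filled by discs of a simple type. This allows us to remove them from the criterion.

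\subsection{The hull of the union of two convex sets}
Let $K$ and $L$ be compact convex sets. We denote by $\cF(K,L)$ the set of bounded holomorphic mappings $g:\Sigma\to\C^n$ whose non-tangential boundary values lie in $K$ almost everywhere on $\R$ and in $L$ almost everywhere on $\R+i$. By the Poisson formula, a holomorphic mapping belongs to $\cF(K,L)$ if and only if
\begin{equation}\label{poisson}
g(\lambda)\in(1-y)K+yL,\qquad\lambda\in\Sigma.
\end{equation}
In particular, $\cF(K,L)$ is compact for locally uniform convergence and invariant under real translations of $\lambda$.

It is often convenient to work on a half-disc $\Delta_r=\{\lambda:|\lambda|<r,\ y>0\}$. Suppose that a bounded holomorphic mapping on $\Delta_r$ has boundary values in $K$ on the diameter and in $L$ on the semicircle. A conformal change of variable then gives an element of $\cF(K,L)$ with the same image. We shall use the principal branch of $(-i\lambda)^t$, $0<t<1$, which satisfies
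\begin{equation}\label{power}
\re (-i\lambda)^t\geq0,\qquad \big|(-i\lambda)^t-|\lambda|^t\big|\leq\pi t/2,\qquad\lambda\in\overline{\Delta_1}.
\end{equation}

\begin{proposition}\label{hull}
For compact convex sets $K,L\subset\C^n$,
$$
\widehat{K\cup L}=K\cup L\cup\bigcup_{g\in\cF(K,L)}g(\Sigma).
$$
\end{proposition}
\begin{proof}
The inclusion $\supset$ is the maximum principle. For the converse we first assume that $K\cap L$ has an interior point, which we take to be $0$.

Given a holomorphic mapping $f:\Sigma\to\C^n$ with $|f|\leq1$, let $h_f$ be the bounded harmonic function on $\Sigma$ with boundary values $H_K(f)$ on $\R$ and $H_L(f)$ on $\R+i$. Define
$$
u(\lambda,z)=\sup_f\big(\re\langle z,f(\lambda)\rangle-h_f(\lambda)\big).
$$
This is the supremum of a locally uniformly bounded, hence equicontinuous, family of pluriharmonic functions. So $u$ is continuous and plurisubharmonic. It does not depend on $x$ and is $1$-Lipschitz in $z$. Constant mappings $f$ give the first inequality in
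\begin{equation}\label{u-bounds}
\dist\big(z,(1-y)K+yL\big)\leq u(\lambda,z)\leq|z-g(\lambda)|,\qquad g\in\cF(K,L).
\end{equation}
The second one holds because $\re\langle g,f\rangle\leq h_f$.

We claim that $u(\lambda,z)=0$ implies $z=g(\lambda)$ for some $g\in\cF(K,L)$. Map $\Sigma$ conformally onto the unit disc, sending $\lambda$ to $0$. The two boundary lines become arcs $I$ and $J$ of the circle, which we equip with normalized arc length. Let $\mathcal Y$ be the set of $\C^n$-valued $L^2$ functions with values in $K$ on $I$ and in $L$ on $J$. It is convex and weakly compact. If there is no such $g$, then $\mathcal Y$ is disjoint from the closed affine subspace $z+H^2_0$, where $H_0^2$ consists of the Hardy space mappings vanishing at $0$. The Hahn--Banach theorem provides $f\in L^2$ with
$$
\int_IH_K(f)+\int_JH_L(f)=\sup_{v\in\mathcal Y}\re\int\langle v,f\rangle<\inf_{v\in z+H_0^2}\re\int\langle v,f\rangle.
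$$
Since the infimum is finite, $f$ annihilates $H^2_0$. Hence $f\in H^2$ and the infimum equals $\re\langle z,f(0)\rangle$. The strict inequality persists if we replace $f$ by a polynomial mapping close to it in $H^2$ and multiply by a positive constant. We may thus assume that $|f|\leq1$. It follows that $u(\lambda,z)>0$, which proves the claim.

By Theorem \ref{minimum}, the Lipschitz function $\phi(z)=\inf_\lambda u(\lambda,z)\geq0$ is plurisubharmonic. If $z$ is an interior point of $K$, so is every point of the segment $[0,z]$. By \eqref{power}, for small $t$ the mapping $\lambda\mapsto(1-(-i\lambda)^t)z$ sends $\overline{\Delta_1}$ into $K$ and the semicircle into $L$. It tends to $z$ as $\lambda\to0$, so $\phi(z)=0$ by \eqref{u-bounds}. By continuity and symmetry, $\phi$ vanishes on $K\cup L$, and therefore on $\widehat{K\cup L}$. Let $z$ be a point of this hull outside $K\cup L$. By \eqref{u-bounds}, $u(iy,z)$ is bounded away from zero for $y$ near $0$ or $1$. Hence $u(iy,z)=0$ for some $y\in(0,1)$, and the claim applies.

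Next, assume only that $K\cap L\neq\emptyset$, and let again $z\in\widehat{K\cup L}\setminus(K\cup L)$. Let $K_j$ and $L_j$ be the closed $1/j$-neighborhoods of $K$ and $L$. By the first part, for large $j$ we have $z=g_j(iy_j)$ with $g_j\in\cF(K_j,L_j)$. By \eqref{poisson} the numbers $y_j$ stay away from $0$ and $1$. Montel's theorem and \eqref{poisson} now give $g\in\cF(K,L)$ with $z\in g(\Sigma)$. Finally, if $K\cap L=\emptyset$, the union is polynomially convex and there is nothing to prove.
\end{proof}

\subsection{The criterion}
Let $K$ be a non-empty compact convex set, let $\ell$ be an affine function with $\max_K\ell>0$, and let $R>R_K$. We write
$$
\cF(K,\ell,R)=\cF\big(K,\{z:|z|\leq R,\ \ell(z)\leq0\}\big),\qquad E(K,\ell,R)=\bigcup_{g\in\cF(K,\ell,R)}g(\Sigma).
$$
Thus $E(K,\ell,R)$ is swept out by the discs bounded by $R$ that have one boundary arc in $K$ and the complementary arc in $\{\ell\leq0\}$. We can now state our main result.

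\begin{theorem}\label{main}
For a non-empty compact convex set $K\subset\C^n$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $K$ is a uniqueness set.
\item[$(ii)$] For every compact convex set $L\not\supset K$ there is $z\in\ext K\setminus L$ near which $\widehat{K\cup L}$ coincides with $K$.
\item[$(iii)$] For every affine function $\ell$ with $\max_K\ell>0$ and every $R>R_K$ there is $z\in\ext K$ such that
$$
\ell(z)>0\qquad\mbox{and}\qquad z\notin\overline{E(K,\ell,R)\setminus K}.
$$
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Leftrightarrow(ii)$ Statement $(i)$ fails exactly when some functional with convex support $K$ is carried by a compact convex set $L\not\supset K$. By Theorem \ref{prescribed}, this means that $\ext K\subset S(K,L)$ for some such $L$.

$(ii)\Rightarrow(iii)$ Take $L=\{z:|z|\leq R,\ \ell(z)\leq0\}$. Then $E(K,\ell,R)\subset\widehat{K\cup L}$ and $\ell>0$ on $K\setminus L$.

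$(iii)\Rightarrow(ii)$ Choose $\ell$ with $\ell\leq0$ on $L$ and $\max_K\ell>0$, and choose $R$ with $|z|<R$ on $K\cup L$. Proposition \ref{hull} gives $\widehat{K\cup L}\subset K\cup L\cup E(K,\ell,R)$. The point provided by $(iii)$ thus has the required property.
\end{proof}

Two simple observations will help us to test condition $(iii)$. First, by \eqref{poisson},
\begin{equation}\label{hopf}
\ell(g(\lambda))\leq(1-y)\max_K\ell,\qquad g\in\cF(K,\ell,R).
\end{equation}
Second, to disprove uniqueness it suffices to construct discs near one exposed point.

\begin{lemma}\label{test}
Let $\ell_0$ expose $z_0\in K$. Suppose that, for some $\varepsilon>0$ and $R>R_K$, all extreme points sufficiently close to $z_0$ belong to $\overline{E(K,\ell_0+\varepsilon,R)\setminus K}$. Then $K$ is not a uniqueness set.
\end{lemma}
\begin{proof}
As $\varepsilon$ decreases to $0$, the set $E(K,\ell_0+\varepsilon,R)$ increases while $K\cap\{\ell_0+\varepsilon>0\}$ shrinks to $z_0$. Hence Theorem \ref{main}$(iii)$ fails for $\ell=\ell_0+\varepsilon$ if $\varepsilon$ is small enough.
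\end{proof}

The criterion also shows that uniqueness can be verified locally.

\begin{corollary}\label{local}
Suppose that every exposed point of the compact convex set $K$ has a neighborhood in which $K$ coincides with some uniqueness set. Then $K$ is a uniqueness set.
\end{corollary}
\begin{proof}
Assume that Theorem \ref{main}$(ii)$ fails for $L$. The set $C=\conv(K\cup L)$ has an exposed point $z_0\notin L$, which is then an exposed point of $K$. Let $K_1$ be a uniqueness set that coincides with $K$ in an open neighborhood $U$ of $z_0$. Choose an affine function $\ell$ with $\ell(z_0)>0$ and $C\cap\{\ell\geq0\}\subset U\setminus L$. By connectedness, $K_1\cap\{\ell\geq0\}=K\cap\{\ell\geq0\}$. Set $L_1=\conv(C\cup K_1)\cap\{\ell\leq0\}$. Theorem \ref{rossi} yields
$$
\widehat{K\cup L}\cap\{\ell>0\}\subset\widehat{K_1\cup L_1}.
$$
Every extreme point of $K_1$ outside $L_1$ is an extreme point of $K$ in $U\setminus L$. It is therefore a limit of points of $\widehat{K_1\cup L_1}\setminus K_1$. This contradicts Theorem \ref{main} for $K_1$.
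\end{proof}

\section{Explicit classifications}\label{sect-explicit}
We now decide when Theorem \ref{main}$(iii)$ holds for several classes of sets. Notice that the class of uniqueness sets is invariant under complex affine automorphisms of $\C^n$.

\subsection{Convex subsets of $\R^n$}
Let $K\subset\R^n$ be compact and convex. We call $z\in\ext K$ \emph{round} if there are a unit vector $a\in\R^n$ and $M>0$ such that
\begin{equation}\label{round}
\dist(z+xa,K)\leq Mx^2,\qquad x\in\R.
\end{equation}
This is clearly the case if $z=\gamma(0)$ for a $C^2$ curve $\gamma:(-1,1)\to K$ with $\gamma'(0)\neq0$. The parabolas constructed below show that the converse holds as well.

\begin{theorem}\label{real}
For a non-empty compact convex set $K\subset\R^n$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $K$ is a uniqueness set in $\C^n$.
\item[$(ii)$] The extreme points that are not round are dense in $\ext K$.
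\end{itemize}
\end{theorem}
\begin{proof}
$(ii)\Rightarrow(i)$ Suppose that Theorem \ref{main}$(iii)$ fails for $\ell$ and $R$, and put $m=\max_K\ell$. By \eqref{poisson} and the reflection principle, each $g\in\cF(K,\ell,R)$ extends holomorphically to $|y|<1$, with $|g|\leq R$ and $g(\R)\subset K$. The extensions form a compact family.

Choose extreme points $z_k$ that are not round and satisfy $0<\ell(z_k)\to m$. Each $z_k$ lies in the closure of $E(K,\ell,R)$. By translation invariance, compactness, and \eqref{hopf}, we can write
$$
z_k=g_k(iy_k),\qquad g_k\in\cF(K,\ell,R),\qquad 0\leq y_k\leq1-\ell(z_k)/m.
$$
We may assume that $g_k\to g$ locally uniformly in $|y|<1$. Then $\ell(g(0))=m$, so \eqref{hopf} forces $g'(0)\neq0$. If $y_k>0$ for infinitely many $k$, then along these indices
$$
0=y_k^{-1}\im g_k(iy_k)\longrightarrow g'(0),
$$
which is impossible. Hence $y_k=0$ and $g_k'(0)\neq0$ for large $k$. But then $z_k$ is round, a contradiction.

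$(i)\Rightarrow(ii)$ Suppose that a non-empty open subset of $\ext K$ consists of round points. For $1\leq j\leq n$ and $M\in\N$, consider the extreme points that satisfy \eqref{round} for some unit vector $a$ with $a_j\geq1/\sqrt n$. They form a closed subset of $\ext K$. Since $a$ may be replaced by $-a$, these sets cover the round points. By Baire's theorem one of them contains a non-empty open subset $O$ of $\ext K$. We fix the corresponding $j$ and $M$, and choose a vector $a=a(z)$ for each $z\in O$. Observe that \eqref{round} implies $a\in V_K$.

Pick $e\in K$ and $\delta>0$ such that $e+v\in K$ whenever $v\in V_K$ and $|v|\leq\delta$. Set $A=2M/\delta$ and choose $r>0$ so small that
$$
r+Mr^2\leq\delta/2,\qquad Ar^2\leq1,\qquad 2Ar\operatorname{diam}K\leq\frac{1}{2\sqrt n}.
$$
For $z\in O$ define
$$
g_z(\lambda)=z+\lambda a+A\lambda^2(e-z),\qquad\lambda\in\overline{\Delta_r}.
$$
Given $0<|x|\leq r$, take $p\in K$ with $|z+xa-p|\leq Mx^2$. Then
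$$
g_z(x)=(1-Ax^2)p+Ax^2(e+v),\qquad v=p-z+\frac{z+xa-p}{Ax^2}\in V_K,
$$
and $|v|\leq r+Mr^2+M/A\leq\delta$. So $g_z$ maps the diameter into $K$. Furthermore, its $j$th component satisfies
\begin{equation}\label{imaginary}
\im g_{z,j}(\lambda)=y\big(a_j+2Ax(e_j-z_j)\big)\geq\frac{y}{2\sqrt n}.
\end{equation}
In particular, $g_z(iy)\notin K$ for $y>0$, while $g_z(iy)\to z$ as $y\to0$.

Let $z_0\in O$ be an exposed point. Since $K$ has round points, it is not a singleton, and $e\neq z_0$. We can thus expose $z_0$ by $\re\langle\,\cdot-z_0,\xi\rangle$, where $\xi\in\R^n$ and $\langle e-z_0,\xi\rangle=-1$. As $K$ is real, $z_0$ is also exposed by
$$
\ell_0(w)=\re\langle w-z_0,\xi\rangle-4\sqrt n\,Ar\im w_j.
$$
By \eqref{round}, $x\langle a,\xi\rangle\leq\langle z_0-z,\xi\rangle+M|\xi|x^2$ for all real $x$. Hence $\langle a(z),\xi\rangle\to0$ as $z\to z_0$ in $O$. Together with \eqref{imaginary} this gives, uniformly on the semicircle $|\lambda|=r$,
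$$
\ell_0(g_z(\lambda))\leq-A(x^2-y^2)-2Ary+o(1)\leq-Ar^2+o(1),\qquad z\to z_0.
$$
The mappings $g_z$ are uniformly bounded. Lemma \ref{test}, with $\varepsilon=Ar^2/2$, shows that $K$ is not a uniqueness set.
\end{proof}

\begin{remark}\label{ovals}
A Euclidean disc in $\R^2$ is not a uniqueness set. In contrast, let $(q_k)_{k\geq1}$ be dense in $\R$ with $|q_k|\leq k$, and set
$$
\Phi(x_1,x_2)=\sum_{k=1}^\infty2^{-k}|x_1-q_k|^{3/2}+x_2^2,\qquad K=\{\Phi\leq1+\min\Phi\}\subset\R^2.
$$
This set is also strictly convex with $C^1$ boundary in $\R^2$. Let $z$ be a boundary point with $z_1=q_k$ and $z_2\neq0$. A vector $a$ as in \eqref{round} would be tangent to the boundary, so that $a_1\neq0$. This is incompatible with \eqref{round}, because
$$
\Phi(z+xa)+\Phi(z-xa)-2\Phi(z)\geq2^{1-k}|xa_1|^{3/2}.
$$
Such points $z$ are dense in the boundary, so $K$ is a uniqueness set. Thus uniqueness cannot be decided by counting supporting hyperplanes and their points of contact.
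\end{remark}

\subsection{Complex slices and polytopes}
We first dispose of the sets that lie in a complex line.

\begin{lemma}\label{line}
Every non-empty compact convex subset $K$ of a complex affine line $\Lambda\subset\C^n$ is a uniqueness set.
\end{lemma}
\begin{proof}
Let $L\not\supset K$ be compact and convex. By boundary uniqueness, each $g\in\cF(K,L)$ takes its values in $\Lambda$. Its image therefore lies in the hull of $K\cup(L\cap\Lambda)$. A union of two compact convex sets in the plane has connected complement, so it is polynomially convex. Proposition \ref{hull} now gives $\widehat{K\cup L}=K\cup L$. Any extreme point of $K$ outside $L$ satisfies Theorem \ref{main}$(ii)$.
\end{proof}

Next, we construct discs from complex tangential directions.

\begin{lemma}\label{slice-discs}
Let $F\subset K$ be compact convex sets. Suppose that there is $a\in V_F$ such that $(F+V_F+isa)\cap K=\emptyset$ for all $s>0$. Let $z,z+w\in F$ with $w\in V_F^c$, and let $\ell$ be an affine function with $\max_K\ell>0$ and $\ell(z+w/2)<0$. Then $z\in\overline{E(K,\ell,R)\setminus K}$ for every $R>R_K$.
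\end{lemma}
\begin{proof}
Let $e$ be a relative interior point of $F$. For a large constant $A$ and small $t>0$ set
$$
g_t(\lambda)=z+\tfrac12(-i\lambda)^tw+At(e-z)+t\lambda a,\qquad\lambda\in\overline{\Delta_1}.
$$
For $-1\leq x\leq1$ write $(-ix)^t=\alpha+i\beta$. By \eqref{power}, $0\leq\alpha\leq1$ and $|\beta|\leq\pi t/2$. We have
$$
g_t(x)=\Big(1-\frac\alpha2-At\Big)z+\frac\alpha2(z+w)+At\Big(e+\frac{\beta}{2At}\,iw+\frac xA\,a\Big).
$$
Since $iw,a\in V_F$, we can fix $A$, independently of $t$ and $x$, so that the last bracket belongs to $F$. Then $g_t(x)\in F$ whenever $At\leq1/2$. By \eqref{power}, $g_t(\lambda)=z+|\lambda|^tw/2+O(t)$ uniformly on $\overline{\Delta_1}$. So, for small $t$, we have $|g_t|\leq R$ everywhere and $\ell\circ g_t\leq0$ on the semicircle. Finally, for $y>0$ the point $g_t(iy)$ lies in $F+V_F+itya$, hence outside $K$. It tends to $z$ if we let first $y\to0$ and then $t\to0$.
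\end{proof}

We call $K\cap(z+V_K^c)$ the \emph{complex slice} of $K$ through $z\in K$, and say that it is \emph{trivial} if it equals $\{z\}$.

\begin{proposition}\label{slices}
Let $K$ be a uniqueness set such that $V_K$ is not a complex subspace. Then the extreme points with non-trivial complex slice form a meager subset of $\ext K$.
\end{proposition}
\begin{proof}
For $j\geq1$, consider the extreme points $z$ such that $z+w\in K$ for some $w\in V_K^c$ with $|w|\geq1/j$. They form a closed subset of $\ext K$. Suppose that this subset has non-empty interior. Choose an exposed point $z_0$ in the interior and a function $\ell_0$ exposing it. For extreme points $z$ close to $z_0$, the corresponding points $z+w/2\in K$ are at distance at least $1/(4j)$ from $z_0$. Hence $\ell_0(z+w/2)<-\varepsilon$ for some $\varepsilon>0$ independent of $z$. Apply Lemma \ref{slice-discs} with $F=K$, $\ell=\ell_0+\varepsilon$, and any $a\in V_K\setminus V_K^c$. Lemma \ref{test} then shows that $K$ is not a uniqueness set, a contradiction.
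\end{proof}

\begin{lemma}\label{two-points}
Let $F$ be a compact convex set with $\dim_\R V_F/V_F^c=1$. Then at most two extreme points of $F$ have trivial complex slice.
\end{lemma}
\begin{proof}
The complex slices are the level sets in $F$ of an affine function $\varphi$. Choose a segment joining a minimum point and a maximum point of $\varphi$ in $F$. Every intermediate level set contains an inner point of the segment, and such a point is not extreme. So only the lowest and the highest level set can reduce to an extreme point.
\end{proof}

We are now able to classify the polytopes.

\begin{theorem}\label{polytopes}
Let $K\subset\C^n$ be a convex polytope that is not contained in a complex affine line. The following are equivalent:
\begin{itemize}
\item[$(i)$] $K$ is a uniqueness set.
\item[$(ii)$] The complex slice of $K$ through every vertex is trivial.
\item[$(iii)$] For every vertex $z_0$ there is $\zeta\in\C^n$ such that $\langle z-z_0,\zeta\rangle$ is real and positive for all $z\in K\setminus\{z_0\}$.
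\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ Since $\ext K$ is finite, this follows from Proposition \ref{slices} once we know that $V_K$ is not complex. Suppose that it is. Its complex dimension is then at least $2$. A facet $F$ of $K$ has at least four vertices and satisfies $\dim_\R V_F/V_F^c=1$. By Lemma \ref{two-points} there are a vertex $z_0$ of $F$ and $w\in V_F^c\setminus\{0\}$ with $z_0+w\in F$. Choose $a\in V_F\setminus V_F^c$, with its sign such that $ia$ points out of $K$ across $F$. Let $\ell$ be an affine function that is positive at $z_0$ and negative at $z_0+w/2$ and at all other vertices of $K$. Lemma \ref{slice-discs} shows that Theorem \ref{main}$(iii)$ fails, a contradiction.

$(ii)\Rightarrow(iii)$ The convex hull of the vertices other than $z_0$ is disjoint from $z_0+V_K^c$. Hence there is a real linear form $\varphi$ on $V_K$ that vanishes on $V_K^c$ and is positive on $(K-z_0)\setminus\{0\}$. The formula $v_1+iv_2\mapsto\varphi(v_1)+i\varphi(v_2)$ defines a complex linear form on $V_K+iV_K$, because $v_1+iv_2=0$ implies $v_1,v_2\in V_K^c$. It remains to extend this form to $\C^n$.

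$(iii)\Rightarrow(i)$ Let $\ell$ and $R$ be as in Theorem \ref{main}$(iii)$, and let $z_0$ be a vertex with $\ell(z_0)=m=\max_K\ell$. We show that $z_0\notin\overline{E(K,\ell,R)}$. Take $\zeta$ as in $(iii)$. For some $C>0$,
\begin{equation}\label{cone}
|z-z_0|\leq C\langle z-z_0,\zeta\rangle,\qquad z\in K,
\end{equation}
since it suffices to check this at the vertices.

Suppose that $g_k(iy_k)\to z_0$ with $g_k\in\cF(K,\ell,R)$. By \eqref{hopf}, $y_k\to0$. The functions $\psi_k=\langle g_k-z_0,\zeta\rangle$ extend by reflection to uniformly bounded holomorphic functions on $|y|<1$, and they are nonnegative on $\R$. Passing to a subsequence, we may assume that $g_k\to g\in\cF(K,\ell,R)$ on $\Sigma$ and $\psi_k\to\psi$ on $|y|<1$, locally uniformly. Then $\psi=\langle g-z_0,\zeta\rangle$ on $\Sigma$, $\psi(0)=0$, and $\psi\geq0$ on $\R$. Hence $\psi(x)\leq C'x^2$ on $\R$, and \eqref{cone} gives $|g(x)-z_0|\leq CC'x^2$ almost everywhere. Apply the maximum principle to the bounded mappings $(g(\lambda)-z_0)/(\lambda+i\delta)^2$ and let $\delta\to0^+$. We obtain $g(iy)=z_0+O(y^2)$. This contradicts the inequality $\ell(g(iy))\leq m-my$ from \eqref{hopf}.
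\end{proof}

\begin{remark}
Every polytope in $\R^n$ is thus a uniqueness set, whereas no polytope with interior points in $\C^n$, $n\geq2$, is one. Both possibilities occur in between. For example, a four-dimensional simplex in $\C\times\R^2\subset\C^3$ is a uniqueness set if and only if its projection to $\R^2$ is a pentagon.
\end{remark}

\begin{corollary}\label{C2}
A non-empty compact convex set $K\subset\C^2$ without interior points is a uniqueness set if and only if one of the following holds:
\begin{itemize}
\item[$(i)$] $K$ lies in a complex affine line.
\item[$(ii)$] $K$ is complex affinely equivalent to a subset of $\R^2$ whose non-round extreme points are dense among its extreme points.
\end{itemize}
\end{corollary}
\begin{proof}
If $\dim_\R V_K\leq2$, then $K$ lies in a complex line or in a totally real plane, and Lemma \ref{line} or Theorem \ref{real} applies. If $\dim_\R V_K=3$, then $K$ has at least four extreme points and $\dim_\R V_K/V_K^c=1$. By Lemma \ref{two-points}, the extreme points with non-trivial complex slice form a non-empty open subset of $\ext K$. Proposition \ref{slices} shows that $K$ is not a uniqueness set.
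\end{proof}

\subsection{Bodies with edges}
We finish with a converse to Kiselman's theorem on smooth convex bodies.

\begin{proposition}\label{edge}
Let $z_0$ be an exposed point of a compact convex set $K$. Suppose that $K=\{\rho_1\leq0,\ \rho_2\leq0\}$ near $z_0$, where $\rho_1$ and $\rho_2$ are real $C^2$ functions that vanish at $z_0$ and satisfy $\partial\rho_1\wedge\partial\rho_2\neq0$ there. Then $K$ is not a uniqueness set.
\end{proposition}
\begin{proof}
Set $\ell_j(z)=d\rho_j(z_0)(z-z_0)$. Both functions are nonpositive on $K$, and any function exposing $z_0$ is a nonnegative combination of them. Hence $\ell_0=\ell_1+\ell_2$ exposes $z_0$.

Let $z\in\partial K$ be close to $z_0$. By symmetry we may assume that $\rho_1(z)=0$. Since $\partial\rho_1(z)$ and $\partial\rho_2(z)$ are linearly independent over $\C$, there are $a,b\in\C^n$, bounded independently of $z$, such that for all $\lambda=x+iy$
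$$
d\rho_1(z)(\lambda a)=y,\qquad d\rho_2(z)(\lambda a)=-2y,\qquad d\rho_j(z)(\lambda b)=-x,\quad j=1,2.
$$
For a large constant $A$, put $r=1/(4A)$ and
$$
g_z(\lambda)=z+\lambda a+A\lambda^2b,\qquad\lambda\in\overline{\Delta_r}.
$$
Then $|g_z(\lambda)-z|\leq(|a|+|b|)|\lambda|$. Taylor's formula gives
$$
\rho_j(g_z(x))\leq\rho_j(z)-Ax^2+Cx^2,\qquad|x|\leq r,
$$
with $C$ independent of $A$ and $z$. We can therefore fix $A$ so that $g_z$ maps the diameter into $K$. On the other hand, $\rho_1(g_z(iy))=y+O(y^2)$, so $g_z(iy)\notin K$ for small $y>0$. Finally, uniformly on the semicircle,
$$
\ell_0(g_z(\lambda))=-y-2A(x^2-y^2)+o(1)\leq-2Ar^2+o(1),\qquad z\to z_0.
$$
The result now follows from Lemma \ref{test}.
\end{proof}

We say that a convex body $K$ has \emph{piecewise $C^2$ boundary} if, near each $z\in\partial K$, it has the form $\{\rho_1\leq0,\dots,\rho_k\leq0\}$, where the $\rho_j$ are real $C^2$ functions that vanish at $z$ and have linearly independent real differentials there. The number $k$ may depend on $z$. By \emph{strictly convex} we mean only that $\partial K$ contains no segment.

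\begin{theorem}\label{piecewise}
Let $n\geq2$ and let $K\subset\C^n$ be a strictly convex body with piecewise $C^2$ boundary. Then $K$ is a uniqueness set if and only if $\partial K$ is of class $C^1$.
\end{theorem}
\begin{proof}
Sufficiency is Kiselman's theorem \cite{K66}. It can be read off from Theorem \ref{main}$(ii)$ as follows. Given $L\not\supset K$, take an exposed point $z\notin L$ of $\conv(K\cup L)$. The tangent half-spaces of $K$ at boundary points near $z$ contain $L$. So even $\conv(K\cup L)$ coincides with $K$ near $z$.

Conversely, suppose that $\partial K$ is not $C^1$. Then $k\geq2$ at some boundary point, and nearby there are points at which exactly two of the defining functions vanish. Near such a point, $K=\{\rho_1\leq0,\ \rho_2\leq0\}$ and $N=\{\rho_1=\rho_2=0\}\subset\partial K$ is a $C^2$ manifold of real dimension $2n-2>0$. Assume that $\partial\rho_1\wedge\partial\rho_2$ vanishes identically on $N$. Then all tangent spaces of $N$ are complex, so $N$ is a complex manifold. This is impossible, since the maximum principle, applied to an exposing function, shows that the boundary of a strictly convex body contains no non-constant analytic disc. Hence $\partial\rho_1\wedge\partial\rho_2\neq0$ at some point of $N$. This point is exposed, and Proposition \ref{edge} applies.
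\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H.~Alexander, J.~Wermer, \emph{Polynomial hulls with convex fibers}, Math. Ann. \textbf{271} (1985), 99--109.

\bibitem{BCKR} B.~Berndtsson, D.~Cordero-Erausquin, B.~Klartag, Y.~A.~Rubinstein, \emph{Complex interpolation of $\R$-norms, duality and foliations}, arXiv:1607.06306.

\bibitem{CR} D.~Cordero-Erausquin, A.~Rashkovskii, \emph{Plurisubharmonic geodesics and interpolating sets}, arXiv:1807.09521.

\bibitem{DR} T.~Darvas, Y.~A.~Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan \textbf{68} (2016), 773--796.

\bibitem{H} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{K66} C.~O.~Kiselman, \emph{On unique supports of analytic functionals}, Ark. Mat. \textbf{6} (1966), 307--318.

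\bibitem{K68} C.~O.~Kiselman, \emph{Compacts d'unicit\'e pour les fonctionnelles analytiques en une variable}, C. R. Acad. Sci. Paris S\'er. A \textbf{266} (1968), 661--663.

\bibitem{K78} C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{Kr1} A.~S.~Krivosheev, \emph{On the uniqueness of supports of analytic functionals}, Math. USSR-Izv. \textbf{39} (1992), 1129--1149.

\bibitem{Kr2} A.~S.~Krivosheev, \emph{A criterion for the uniqueness of supports of analytic functionals in the class of $n$-circular convex compact sets}, Izv. Math. \textbf{63} (1999), 331--366.

\bibitem{M63} A.~Martineau, \emph{Sur les fonctionnelles analytiques et la transformation de Fourier--Borel}, J. Analyse Math. \textbf{11} (1963), 1--164.

\bibitem{M68} A.~Martineau, \emph{Unicit\'e du support d'une fonctionnelle analytique: un th\'eor\`eme de C.~O.~Kiselman}, Bull. Sci. Math. (2) \textbf{92} (1968), 131--141.

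\bibitem{R} H.~Rossi, \emph{The local maximum modulus principle}, Ann. of Math. (2) \textbf{72} (1960), 1--11.

\bibitem{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Sl} Z.~S{\l}odkowski, \emph{Polynomial hulls with convex sections and interpolating spaces}, Proc. Amer. Math. Soc. \textbf{96} (1986), 255--260.

\bibitem{St} E.~L.~Stout, \emph{Polynomial convexity}, Birkh\"auser, Boston, 2007.

\bibitem{T} V.~M.~Trutnev, \emph{On uniqueness of the carrier of an analytic functional}, Problem 9.1 in: 99 unsolved problems in linear and complex analysis, Zap. Nauchn. Sem. LOMI \textbf{81} (1978), 36--37; English transl., J. Soviet Math. \textbf{26} (1984), 2109--2110.

\bibitem{ZZ} S.~V.~Znamenskii, Yu.~B.~Zelinskii, \emph{When the intersection of the supports of an analytic functional is a support}, Dokl. Math. \textbf{47} (1993), 13--16.

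\end{thebibliography}
\end{document}
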